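# CHIRAL DIFFERENTIAL OPERATORS AND THE DETERMINANTAL GERBE WITHOUT LOCAL TRIVIALITY

Claude

*Autonomous unpublished manuscript*

**(0.1)** We prove that a sheaf of chiral differential operators (CDO) is the same thing as a factorizing trivialization of the determinantal gerbe of the formal loop space. No further condition is needed on either side, and the target may be any smooth $\mathcal D$-scheme over a curve.

Let $X$ be a smooth complex variety. An étale chart $U\to\mathbb A^N$ gives a CDO on $U$, the pullback of the $\beta\gamma$ vertex algebra. A CDO is *locally trivial* if it has this form Zariski locally. Gorbounov, Malikov and Schechtman [GMS] showed that the stack $\mathcal{CDO}_X$ of all CDO is a torsor over the complex
$$\Omega_X^{[2,3\rangle}=\bigl(\Omega^2_X\to\Omega^{3,cl}_X\bigr).$$
Closed algebraic 3-forms need not be locally exact. So the locally trivial CDO form, in general, a proper substack $\mathcal{CDO}^{lt}_X$, which is a gerbe with lien $\Omega^{2,cl}_X$. Beilinson and Drinfeld [BD, 3.9] defined CDO on any smooth $\mathcal D$-scheme, the previous case being that of the jet scheme of $X$.

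**(0.2)** Kapranov and Vasserot constructed the formal loop space $\mathcal LX$ in [KV1]. In [KV4, Theorem 3.4.2] they identified $\mathcal{CDO}^{lt}_X$ with a gerbe of factorizing objects of the determinantal gerbe of $\mathcal LX$. These objects are required to be locally isomorphic to a standard model, to be normalized along the space of arcs, and to carry a connection along the curve. See also [Bu, §15].

In [KV5] they showed that $\Omega_X^{[2,3\rangle}$ is quasi-isomorphic to a complex of additive forms on $\mathcal LX$, and indicated that this should explain the whole classification of [GMS]. We know of no proof of the corresponding equivalence of stacks. Our argument does not use [KV5].

**(0.3)** Theorem 3.2.1 below removes all three requirements, as well as the restriction to jet schemes:

*For every smooth $\mathcal D$-scheme $Y$ over a smooth curve, taking sections of the delta module of the arc space is an equivalence between all factorizing objects of the determinantal gerbe and all CDO on $Y$. Every factorizing object has a unique normalization and a unique connection.*

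For jet schemes this yields the full stack $\mathcal{CDO}_X$, see (3.3.2).

**(0.4)** Local triviality matters even for the existence of a global object. In (3.4.1) we construct a smooth affine variety which has a CDO but no locally trivial one. The obstruction lies in the Griffiths group. Relations between this group and Chern–Simons forms go back to Bloch and Esnault [BE].

For projective $X$, even factorization can be dropped from the existence question. The determinantal gerbe of $\mathcal LX$ is trivial if and only if $X$ has a CDO, see (3.4.2).

**(0.5)** In Section 1 we identify the determinantal gerbe of a formal thickening with the gerbe of modules that look like the module of delta functions. This extends the construction of [KV4, (1.8)], for that module, to ind-schemes which need not be locally compact. For related uses of determinant theories see [D], [He].

**(0.6)** In Section 2 we show that a factorizing system of such modules automatically has a unit. The reason is that, on three points, a possible pole is equal to twice itself. This is in the spirit of the contractibility of the Ran space [BD] and of Tao's theorem on its line bundles [T].

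In Section 3 we show that the resulting factorization algebras are exactly the CDO. We use the action of functions on loops on chiral modules, an idea from [BD, 2.4, 3.6], and Grothendieck's inductive definition of differential operators.

## 1. Delta modules on formal thickenings.

### (1.1) Thickenings

All rings are commutative $\mathbb C$-algebras. Fix a ring $k$ and a formally smooth $k$-algebra $A$, and put $J=\operatorname{Spec}A$. In this section an ind-scheme $L=\operatorname{Spf}B$ is the union of an increasing sequence of nilpotent extensions of $J$ over $k$. Morphisms are the identity on $J$ unless stated otherwise.

Let $\mathfrak m$ be the kernel of $B\to A$, let $\mathfrak m^n$ denote the closure of its $n$-th power, and put $L^{(n)}=\operatorname{Spf}B/\mathfrak m^{n+1}$. We write $\operatorname{Hom}^c$ for continuous homomorphisms.

A morphism from a closed sub-ind-scheme of $L$ to a formally smooth ind-scheme extends to $L$. This follows by induction along the sequence, since the union of two closed subschemes of an affine scheme is their pushout over the intersection. In particular, there is a retraction $L\to J$.

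**(1.1.1) Definition.** *We call $L$ a thickening if it is formally smooth and there is a countably generated projective $A$-module $N$, the normal bundle, such that $\operatorname{Hom}^c_A(\mathfrak m/\mathfrak m^2,T)=N\otimes_AT$ functorially in the $A$-module $T$. It is free if $N$ is free, and finite if $N$ is free of finite rank.*

The model is the ind-scheme $\widehat N$ over $J$ whose points in an $A$-algebra $T$ form the set $N\otimes_A\operatorname{Nil}(T)$. Its ring of functions is $\operatorname{Hom}_A(SN,A)$, where $SN$ is the symmetric algebra. For free $N$ this ring is $A[[y_1,y_2,\dots]]$, and in general $\widehat N$ is a retract of a free model.

**(1.1.2) Lemma.** *For any retraction $\theta$ of a thickening $L$, there is an isomorphism $L\to\widehat N$ taking $\theta$ to the projection.*

*Proof:* The retraction identifies $L^{(1)}$ with $\widehat N^{(1)}$. By formal smoothness, this identification extends to a morphism $L\to\widehat N$ over $J$, and its inverse extends to a morphism $\widehat N\to L$. Let $g$ be either composite. It is the identity on the first neighborhood, so $1-g^*$ maps $\mathfrak m^n$ into $\mathfrak m^{n+1}$ for all $n\ge0$. Hence $\sum_n(1-g^*)^n$ is a continuous inverse of $g^*$. ∎

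It follows that $\operatorname{Hom}^c_A(\mathfrak m^n/\mathfrak m^{n+1},T)=S^nN\otimes T$. We normalize this identification so that $\mathfrak m/\mathfrak m^2$ acts on $SN$ by derivations. Given a retraction, we also get $\operatorname{Hom}^c_A(B,T)\simeq SN\otimes T$.

### (1.2) Delta modules

Let $L$ be a thickening and $M$ a discrete $B$-module. Let $F_nM\subset M$ be the annihilator of $\mathfrak m^{n+1}$. This filtration is exhaustive, and the action of $\mathfrak m^n$ gives injective *symbol maps*
$$\sigma_n:\operatorname{gr}_nM\to S^nN\otimes_AF_0M .$$

**(1.2.1) Definition.** *We call $M$ a delta module if $F_0M$ is an invertible $A$-module and all the $\sigma_n$ are bijective.*

**(1.2.2) Lemma.** *(a) Fix a retraction. Up to isomorphism, the delta modules are the modules $\operatorname{Hom}^c_A(B,\lambda)\simeq SN\otimes\lambda$ with $\lambda$ invertible.*

*(b) The endomorphism ring of a delta module is $B$. A morphism of delta modules which is bijective on $F_0$ is an isomorphism.*

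*Proof:* The modules in (a) are delta modules by (1.1.2). A morphism of delta modules which is bijective on $F_0$ is bijective on $\operatorname{gr}$, hence bijective.

If $M$ is a delta module, then $M/F_0M$ is projective over $A$. So there is an $A$-linear projection $\pi:M\to\lambda=F_0M$. The map $v\mapsto(b\mapsto\pi(bv))$ from $M$ to $\operatorname{Hom}^c_A(B,\lambda)$ is bijective on $F_0$, which proves (a). By adjunction, $\operatorname{End}_BM=\operatorname{Hom}_A(SN\otimes\lambda,\lambda)=B$. ∎

By (a), delta modules and their filtrations are preserved by Zariski localization on $J$, base change in $k$, and exterior products. They form an $\mathcal O_L^\times$-gerbe $\mathcal{D}elta_L$.

**(1.2.3) Lemma.** *Let $M$ be a discrete $B$-module, let $e\in F_0M$, and let $\delta\in k$ be a non-zero-divisor on $A$ and on $M$.*

*(a) Suppose that $M[\delta^{-1}]$ and $M/\delta M$ are delta modules, over $k[\delta^{-1}]$ and $k/\delta$, with $F_0$ generated by $e$. Then the same is true of $M$.*

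*(b) Suppose that $M$ is a delta module with $F_0M=Ae$. If $v\in M[\delta^{-1}]$ and $\mathfrak mv\subset M$, then $v\in M+A[\delta^{-1}]e$.*

*Proof:* (a) The map $a\mapsto ae$ from $A$ to $F_0M$ is injective, and its cokernel is $\delta$-power torsion. If $\delta v=ae$, then reduction modulo $\delta$ gives $a\in\delta A$, so $v\in Ae$. Thus $F_0M=Ae$.

Suppose that $\sigma_0,\dots,\sigma_{n-1}$ are onto. Then $F_{n-1}M\to F_{n-1}(M/\delta M)$ is onto. The cokernel of $\sigma_n$ is $\delta$-power torsion, so it suffices to show that $\delta$ is injective on it. Let $\delta\xi=\sigma_n(v)$. The image of $v$ in $M/\delta M$ has zero symbol. After changing $v$ by an element of $F_{n-1}M$, we may therefore write $v=\delta v'$. Then $v'\in F_nM$ and $\sigma_n(v')=\xi$.

(b) By (1.2.2), $M[\delta^{-1}]/M\simeq\operatorname{Hom}^c_A(B,A[\delta^{-1}]/A)$. The annihilator of $\mathfrak m$ in this module is $A[\delta^{-1}]/A$. ∎

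### (1.3) The determinantal gerbe

The cotangent sheaf $\Omega_L$ relative to $k$ is a Tate sheaf in the sense of [D]. Indeed, a connection on $N$ splits $\Omega_{\widehat N}$ into the pullbacks of $\Omega_J$ and of $N^*$.

A *lattice* is a compatible system, indexed by the closed subschemes $Z\subset L$, of open submodules $\Lambda\subset\Omega_L|_Z$ with projective quotient, such that every discrete quotient of $\Lambda$ is finitely generated. In the setting of [KV4], these are the sections of the Sato Grassmannian, see [KV4, (1.5.1)].

If $L$ is free, two lattices contain a common one $\Lambda''$ over each $Z$, and we have the line bundle
$$(\Lambda|\Lambda')=\det(\Lambda/\Lambda'')\otimes\det(\Lambda'/\Lambda'')^{-1}.$$
In general put $\mathbb D=\operatorname{Spf}\mathbb C[[z_1,z_2,\dots]]$. Then $L^+=L\times\mathbb D$ is free by Eilenberg's trick. We set $\Lambda^+=\Lambda\oplus\Omega_{\mathbb D}$ and $(\Lambda|\Lambda')=(\Lambda^+|\Lambda'^+)|_L$.

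The *determinantal gerbe* $\mathcal{D}et_L$ is the stack associated with the groupoid whose objects are lattices and whose morphisms $\Lambda'\to\Lambda$ are the trivializations of $(\Lambda|\Lambda')$.

Determinants are graded lines and obey the Koszul sign rule. We use only lattices whose restriction to $J$ has index zero with respect to the canonical lattice $\mathfrak m/\mathfrak m^2$. The splitting above provides one, so they generate the whole gerbe.

**(1.3.1) Theorem.** *There is an equivalence of $\mathcal O_L^\times$-gerbes*
$$\Gamma:\mathcal{D}et_L\to\mathcal{D}elta_L,\qquad F_0\Gamma_\Lambda=\bigl(\Lambda|_J\,\big|\,\mathfrak m/\mathfrak m^2\bigr),$$
*compatible with arbitrary isomorphisms of pairs $(L,J)$, with base change, and with products.*

*Proof: Step 1. Finite thickenings.* For a finite thickening $W$ of rank $d$, let $H(W)=H^d_{\mathfrak m}(\mathcal O(W))$ be the local cohomology module, placed in degree $d$. In coordinates it has the $A$-basis $y^{-a-1}=\prod_j y_j^{-a_j-1}$, $a\in\mathbb N^d$. It is a delta module with $F_0=\det N$, and $F_n$ is spanned by the monomials with $|a|\le n$.

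A closed embedding $i:W\to W'$ of finite thickenings is, locally on $J$, cut out by part of a coordinate system. The fundamental local isomorphism [Ha, III.7] gives the Gysin map
$$i_*:H(W)\otimes\det N_{W'/W}\to H(W').$$
In adapted coordinates it divides by the product of the additional variables. It identifies its source with the annihilator of the ideal of $W$, and it is transitive in $i$.

The restriction of $N_{W'/W}$ to $W^{(n)}$ depends only on $i|_{W^{(n+1)}}$. We claim that *the same is true of the restriction of $i_*$ to $F_n$.*

Let $i'$ agree with $i$ on $W^{(n+1)}$. The identity of $W'^{(n+1)}$ and the map $i'i^{-1}$ on $i(W)$ glue, and they extend to an automorphism $g$ of $W'$. Since $i'=gi$, it suffices to show that $g$ acts trivially on $F_nH(W')$.

The derivation $\xi=\log g^*$ takes values in $\mathfrak m^{n+2}$. The automorphisms $\exp(s\xi)$ define an algebraic $\mathbb G_a$-action on $H(W')$, with generator
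$$f\,y^{-a-1}\mapsto\xi(f)\,y^{-a-1}-\sum_j(a_j+1)\,f\,\xi(y_j)\,y_j^{-1}y^{-a-1}.$$
For $|a|\le n$ the monomials on the right lie in $F_{n+1}$, which $\mathfrak m^{n+2}$ kills. The claim follows.

*Step 2. Free thickenings.* Call a finite thickening $W$, closed in $L$, a *chart*. The kernel $\Lambda_W$ of $\Omega_L|_W\to\Omega_W$ is a lattice along $W$. Put
$$H_\Lambda(W)=H(W)\otimes(\Lambda|_W\,|\,\Lambda_W).$$
This module is even. If $W\subset W'$, then $\Lambda_W/\Lambda_{W'}=N_{W'/W}^*$, so the Gysin map becomes a map $H_\Lambda(W)\to H_\Lambda(W')$.

Write $W\le_nW'$ if $W^{(n+1)}\subset W'$. In that case the inclusion extends to a closed embedding $W\to W'$, not necessarily over $L$. By Step 1 we get a $B$-linear map $F_nH_\Lambda(W)\to F_nH_\Lambda(W')$ independent of the extension. These maps are transitive.

For any coordinate system on $L$, the charts $\{y_j=0,\ j>d\}$ are cofinal for every $\le_n$, because $W^{(n+1)}$ is an affine scheme. Hence
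$$\Gamma_\Lambda=\varinjlim_n\ \varinjlim_{(W,\,\le_n)}F_nH_\Lambda(W)$$
is well defined, involves no choices, and can be computed from the coordinate charts. So it is a delta module with the stated $F_0$.

By construction $\Gamma_\Lambda=\Gamma_{\Lambda'}\otimes(\Lambda|\Lambda')$, transitively in the lattices and compatibly with localization. Thus $\Gamma$ is a morphism of $\mathcal O_L^\times$-gerbes, hence an equivalence. It commutes with isomorphisms and base change. Products of charts are cofinal in a product, so the Künneth isomorphism for local cohomology gives an associative and commutative compatibility with products.

*Step 3. The general case.* Define $\Gamma_\Lambda$ as the submodule of $\Gamma_{\Lambda^+}$ killed by all the $z_j$. It is a delta module by (1.2.2). If $L$ is already free, compatibility with products shows that this is the module of Step 2. So adjoining several sets of variables gives canonically the same result as adjoining any one of them, and the compatibilities of Step 2 carry over. ∎

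The theorem extends by gluing to ind-schemes covered by thickenings.

**(1.3.2) Remark.** For $\mathcal LX$, the module $\Gamma_\Lambda$ is the space of sections used in [KV4, (1.8), (3.4)], with $\mathcal E=\Lambda^\perp$. That space is the limit of the modules $H^d_{J_\beta}(\omega_{W_\beta})\otimes\det\mathcal E_\beta$ over finite-dimensional approximations $J_\beta\subset W_\beta$ of charts. The limit over $\beta$ is $H_\Lambda(W)$, and the remaining transition maps are the Gysin maps.

## 2. Factorization on formal loops.

### (2.1) Loops in a $\mathcal D$-scheme

Let $C$ be a smooth curve. We call a $\mathcal D_C$-scheme $Y$ *smooth* if it is covered by open sets $\operatorname{Spec}R$, lying over affine open sets of $C$, such that $R$ is finitely generated and formally smooth as a $\mathcal D$-algebra, cf. [BD, 2.3.15]. Then $\Omega_{R/C}$ is a finitely generated projective $R[\mathcal D]$-module.

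Examples are open subsets of jet schemes of smooth morphisms to $C$, and systems of ordinary differential equations whose linearization has a differential right inverse. Until (3.2) we assume that $C$ is affine and $Y=\operatorname{Spec}R$ is as above.

Let $I$ be a nonempty finite set. Near a point $(x_i)$ of $C^I$, choose a function $t$ on $C$ which is étale at the $x_i$ and separates the distinct ones. Put $t_i=t(x_i)$ and $q=\prod_i(t-t_i)$. On a small neighborhood $\operatorname{Spec}k$ of the point, the diagonals have equations $\delta_{ij}=t_i-t_j$. For a $k$-module $T$ set
$$\mathcal O_I(T)=\varprojlim_n T[t]/q^n,\qquad\mathcal K_I(T)=\mathcal O_I(T)[q^{-1}].$$
These functors are exact and independent of $t$, and they take algebras to $\mathcal D_C$-algebras.

The $T$-points of the *arc space* $J_I$ are the morphisms of $\mathcal D$-algebras $R\to\mathcal O_I(T)$. The $T$-points of the *formal loop space* $L_I$ are the morphisms $\gamma:R\to\mathcal K_I(T)$ which become arcs modulo a nilpotent ideal of $T$. For $f\in R$ and $\phi\in\mathcal K_I(k)$, the total residue gives a function on $L_I$:
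$$f_\phi(\gamma)=\operatorname{Res}\bigl(\phi\,\gamma(f)\,dt\bigr).$$

**(2.1.1) Proposition.** *Over $k$, the scheme $J_I=\operatorname{Spec}A_I$ is formally smooth, and $L_I=\operatorname{Spf}B_I$ is a thickening of it with normal bundle*
$$N_I=\operatorname{Der}_{\mathcal D}\bigl(R,\ \mathcal K_I(A_I)/\mathcal O_I(A_I)\bigr).$$
*The $f_\phi$ generate $B_I$ topologically. Those with $\phi\in\mathcal O_I(k)$ generate the ideal $\mathfrak m$ topologically.*

*Proof:* Choose finitely many generators $f$ of $R$, and expand the $\gamma(f)$ in the topological basis $t^aq^n$, where $0\le a<|I|$ and $n\in\mathbb Z$. The residue pairing is perfect and $\mathcal O_I(k)$ is its own orthogonal. So the coefficients are functions $f_\phi$, with $\phi\in\mathcal O_I(k)$ when $n<0$.

A loop is formal if the coefficients with $n<0$ are nilpotent, and is an arc if they vanish. The relations of $R$ impose closed conditions. Hence $J_I$ is affine, $L_I$ is the union of a sequence of nilpotent extensions of it, and the assertions on generators hold. Both are formally smooth, because $\mathcal O_I$ and $\mathcal K_I$ preserve square-zero extensions.

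For an $A_I$-module $T$, the module $\operatorname{Hom}^c(\mathfrak m/\mathfrak m^2,T)$ is the quotient of $\operatorname{Der}_{\mathcal D}(R,\mathcal K_I(T))$ by $\operatorname{Der}_{\mathcal D}(R,\mathcal O_I(T))$. As $\Omega_{R/C}$ is finitely generated and projective, this quotient is $\operatorname{Der}_{\mathcal D}(R,\mathcal K_I(T)/\mathcal O_I(T))$, and it is functorially a direct summand of a countable sum of copies of $T$. So it equals $N_I\otimes T$, with $N_I$ countably generated and projective. ∎

For a surjection $I\to I'$ with fibers $I_s$, the restriction of $L_I$ to the diagonal $C^{I'}$ is $L_{I'}$. Over the *disjointness locus*, where points in different fibers are distinct, $L_I=\prod_sL_{I_s}$. The same holds for $J_I$.

Moving the $x_i$ by nilpotents does not change $\mathcal O_I(T)$ or $\mathcal K_I(T)$. So the pair $(L_I,J_I)$ has an integrable connection along $C^I$, given by $\nabla_if_\phi=f_{\partial\phi/\partial t_i}$.

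### (2.2) Reminder on factorization algebras

A factorization algebra is a system of quasi-coherent sheaves $\mathcal A_I$ on $C^I$ with no sections supported on the diagonals. It has *structure isomorphisms* for all surjections $I\to I'$, bijections included:
$$\mathcal A_I|_{C^{I'}}\simeq\mathcal A_{I'},\qquad \boxtimes_s\,\mathcal A_{I_s}\simeq\mathcal A_I\ \text{ on the disjointness locus}.$$
These are transitive and compatible with each other. It also has a unit, that is, a section $1$ of $\mathcal A_1$ such that $1\boxtimes a$ extends over the diagonal and restricts there to $a$, for all $a\in\mathcal A_1$.

We use the following results of [BD, 3.4, 3.5].

(a) Factorization algebras are equivalent to unital chiral algebras. The $\mathcal A_I$ have canonical integrable connections for which the structure isomorphisms are horizontal.

(b) The rule $a\mapsto1\boxtimes a$ defines a map $\mathcal O_C\boxtimes\mathcal A_I\to\mathcal A_{\{0\}\sqcup I}$ which is the identity on each diagonal $x_0=x_i$. It is therefore bijective modulo every power of $q$. So for $f\in\mathcal A_1$ and $a\in\mathcal A_I$, the section $f\boxtimes a$ has an expansion $f(t)a\in\mathcal K_I(\mathcal A_I)$.

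(c) For $|I|=1$, the formula $f(t)a=\sum_nf_{(n)}a\,(t-t_1)^{-n-1}$ makes $\mathcal A_1$ a vertex algebra wherever $t$ is étale. Its translation operator $\partial$ is the connection.

(d) The rings $A_I$ form a factorization algebra, the one attached to the commutative chiral algebra $R=A_1$, see [BD, 3.4.20–3.4.22].

*Generically* will mean over the complement of all the diagonals. By (d) and (1.2.2), an identity in $A_I$, in $B_I$, or in a delta module on $L_I$ can be checked generically.

**(2.2.1) Lemma.** *A generic section of a line bundle on $J_I$ is regular if it is regular wherever at most one pair of points coincides.*

*Proof:* Write the section locally as $a/\delta_{ij}^n\delta'$, where $\delta'$ is a monomial in the equations of the other diagonals. Suppose that $n>0$. By hypothesis $\delta''a\in\delta_{ij}A_I$ for another such monomial $\delta''$. By (d), applied on the diagonal $x_i=x_j$, this monomial is a non-zero-divisor on $A_I/\delta_{ij}$. So $a\in\delta_{ij}A_I$, and we can lower $n$. Repeat for each diagonal. ∎

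### (2.3) Factorizing objects

**(2.3.1) Definition.** *A factorizing object of the determinantal gerbe is a system of global objects of the gerbes $\mathcal{D}et_{L_I}$, with transitive and mutually compatible structure isomorphisms as in (2.2).*

This is [KV4, (2.7.3)] with the connection omitted. By (1.3.1) it is the same as a *factorizing delta module*: a system of delta modules $M_I$ on $L_I$ with such isomorphisms. We also regard $M_I$ as a quasi-coherent sheaf on $C^I$.

**(2.3.2) Proposition.** *Let $(M_I)$ be a factorizing delta module.*

*(a) There is a unique system of generators $e_I$ of the $F_0M_I$ compatible with the structure isomorphisms.*

*(b) The section $e_1$ is a unit. Thus $(M_I)$ is a factorization algebra containing $(A_I)$.*

*(c) We have $f_\phi\,a=\operatorname{Res}(\phi\,f(t)a\,dt)$ for $f\in R$ and $a\in M_I$.*

*Proof:* (a) Put $\lambda_I=F_0M_I$. For $I'\subset I$ we pull back along the restriction map $J_I\to J_{I'}$ without changing notation. Factorization gives a generic trivialization $s_I$ of $\lambda_I\otimes\bigotimes_i\lambda_i^{-1}$. Set
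$$w_I=s_I\prod_{i<j}s_{ij}^{-1}.$$
Where only $x_i$ and $x_j$ may coincide, $s_Is_{ij}^{-1}$ is a factorization isomorphism, and the other factors are regular and invertible. By (2.2.1), both $w_I$ and $w_I^{-1}$ are regular everywhere.

Restrict $w_{123}$ to $x_1=x_2$. The sections $s_{123}s_{12}^{-1}$, $s_{13}$ and $s_{23}$ all become $s_{13}$, so $w_{123}$ becomes $s_{13}^{-1}$. Hence $s_{13}$ is regular and invertible, and then so is every $s_I$. Thus $\lambda_I=\bigotimes_i\lambda_i$.

Restricting $\lambda_{12}$ to the diagonal now gives an isomorphism $\lambda_1^{\otimes2}\to\lambda_1$. There is exactly one generator $e_1$ with $e_1\otimes e_1\mapsto e_1$, and factorization forces $e_I=\bigotimes_ie_i$. Compatibility with a diagonal $x_i=x_j$ can be checked generically on that diagonal, where it reduces to the case $|I|=2$.

(b) Let $I'$ be $\{1\}$ or $\{1,2\}$. Put $I=I'\sqcup\{3\}$ and $\delta=\prod_{i\in I'}\delta_{i3}$. A local section $a$ of $M_1$, placed at $x_3$, gives $e_{I'}\boxtimes a\in M_I[\delta^{-1}]$. Let $f_n$ be the function $f_\phi$ with $\phi=(t-t_3)^n$ on the space of loops at $x_3$.

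Take $\phi\in\mathcal O_I(k)$ with Taylor expansion $\sum_n\phi_n(t-t_3)^n$. Where $\delta\ne0$, the function $f_\phi$ is the sum of the residues along $I'$ and at $x_3$. The first summand kills $e_{I'}$, so
$$f_\phi\,(e_{I'}\boxtimes a)=\sum_{n\ge0}\phi_n\;e_{I'}\boxtimes f_na.\tag{2.3.3}$$

We show by induction on $p$ that $e_{I'}\boxtimes a\in M_I$ for $a\in F_pM_1$, starting from $F_{-1}=0$. By (2.3.3) and the inductive hypothesis, $\mathfrak m\,(e_{I'}\boxtimes a)\subset M_I$. By (1.2.3)(b),
$$e_{I'}\boxtimes a\equiv c_I\,e_I\pmod{M_I}$$
for some $c_I\in A_I[\delta^{-1}]$, unique modulo $A_I$.

Consider $c_{123}-c_{13}-c_{23}$. Where only $x_1$ and $x_2$ may coincide, all three terms are regular. Where only $x_1$ and $x_3$ may coincide, $c_{23}$ is regular. So is $c_{123}-c_{13}$, because there $e_{12}\boxtimes a=e_2\boxtimes(e_1\boxtimes a)$. The remaining case is symmetric. By (2.2.1), the expression is regular.

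Its restriction to $x_1=x_2$ is $c_{13}-2c_{13}$ modulo regular functions. So $c_{13}$ is regular, and then so is $c_{123}$. This completes the induction.

Let $u(a)$ be the restriction of $e_1\boxtimes a$ to the diagonal. The map $u$ is the identity on $F_0M_1$, and it commutes with the $f_n$, $n\ge0$, by (2.3.3). A nonzero kernel would be stable under these operators and would therefore meet $F_0M_1$. So $u$ is injective.

Finally, $e_{12}\boxtimes a$ restricts to $e_1\boxtimes a$ on $x_1=x_2$, and to $e_1\boxtimes u(a)$ on $x_2=x_3$. Restricting further to the main diagonal gives $u=u^2$. Hence $u$ is the identity.

(c) Put $z=t_1-t_3$ and $\phi=(t-t_3)^{-r}(t-t_1)^{-1}$ with $r\ge0$. Adding the residues at $x_1$ and $x_3$ gives
$$z^rf_\phi\,(e_1\boxtimes a)=f\boxtimes a-\sum_{n\ge-r}z^{-n-1}\,e_1\boxtimes f_na .$$
By (b), the left side lies in $z^rM_{13}$. As $r$ is arbitrary, $f_{(n)}a=f_na$ for all $n$. This is the case $|I|=1$, and the general case follows by checking generically. ∎

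A *connection* on a factorizing object is a system of integrable connections along the $C^I$, compatible with those of the $L_I$, for which the structure isomorphisms are horizontal. The functor $\Gamma$ commutes with base change and isomorphisms, so it identifies such data with connections on $(M_I)$.

**(2.3.4) Proposition.** *Every factorizing object has exactly one connection.*

*Proof:* Take the canonical connection of the factorization algebra $(M_I)$. The required identity $[\nabla_i,f_\phi]=f_{\partial\phi/\partial t_i}$ holds generically, by (2.3.2)(c) and the relation $[\partial,f_{(n)}]=-nf_{(n-1)}$. So it holds everywhere.

By (1.2.2)(b), two connections differ by forms $\sum_i\alpha_{I,i}\,dt_i$ with $\alpha_{I,i}\in B_I$. Let $\alpha$ be the coefficient for $|I|=1$. By symmetry, $\alpha_{I,i}$ restricts to $\alpha/|I|$ on the main diagonal. But $\alpha_{123,1}$ restricts to $\alpha_{12,1}$ on $x_2=x_3$. Thus $\alpha/3=\alpha/2$, so $\alpha=0$. By factorization all the $\alpha_{I,i}$ vanish generically, hence everywhere. ∎

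## 3. Chiral differential operators.

### (3.1) CDO as delta modules

A *chiral $R$-algebra* is a factorization algebra $\mathcal A$ with a morphism $(A_I)\to(\mathcal A_I)$. Consider an exhaustive filtration $G_0\subset G_1\subset\cdots$ of $\mathcal A_1$ by $\mathcal D_C$-submodules, with $G_{-1}=0$. We call it *commutative* if $R$ maps isomorphically onto $G_0$ and
$$(G_p)_{(n)}G_{p'}\subset G_{p+p'}\ \text{ for all } n,\qquad (G_p)_{(n)}G_{p'}\subset G_{p+p'-1}\ \text{ for } n\ge0 .$$

Then $\operatorname{gr}\mathcal A_1$ is a commutative algebra. The operators $f_{(n)}$ with $f\in R$ and $n\ge0$ act on it by $R$-linear derivations of degree $-1$. Sending $\xi$ to the derivation $f\mapsto(\text{polar part of }f(t)\xi)$ gives a map $\operatorname{gr}_1\mathcal A_1\to N_1$.

**(3.1.1) Definition** [BD, 3.9.5]. *A CDO on $Y$ is a chiral $R$-algebra having a commutative filtration for which $\operatorname{gr}_1\mathcal A_1\to N_1$ and $S_R(\operatorname{gr}_1\mathcal A_1)\to\operatorname{gr}\mathcal A_1$ are bijective. Morphisms are morphisms of chiral $R$-algebras.*

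Thus $\operatorname{gr}\mathcal A_1$ is identified with $S_RN_1$ together with its Poisson structure.

**(3.1.2) Proposition.** *Let $\mathcal A$ be a CDO. The operators $f_\phi\,a=\operatorname{Res}(\phi\,f(t)a\,dt)$ make each $\mathcal A_I$ a discrete $B_I$-module, compatibly with the structure isomorphisms.*

*Proof:* Generically $\mathcal A_I$ is an exterior product of copies of $\mathcal A_1$, and the expansion of $f(t)$ at $x_i$ is the vertex operator of $f$ on the $i$-th factor. For $f,g$ in the commutative vertex algebra $R$, these vertex operators commute and satisfy
$$(fg)(t)=f(t)g(t),\qquad(\partial f)(t)=\partial_tf(t).$$
So the operators $f_\phi$ commute generically, hence everywhere. The polynomial $k$-algebra $P$ on the symbols $f_\phi$ therefore acts on $\mathcal A_I$.

Fix $a\in\mathcal A_I$ and identify the ring $T=P/\operatorname{Ann}(a)$ with $Pa\subset\mathcal A_I$. The coefficients of $f(t)a$ lie in $T$. The map $f\mapsto f(t)a$ from $R$ to $\mathcal K_I(T)$ is a morphism of $\mathcal D$-algebras, because this is true generically and $T$ has no sections supported on the diagonals.

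For $\phi\in\mathcal O_I(k)$, the operator $f_\phi$ generically lowers the product filtration. So these operators generate a nilpotent ideal of $T$, and our morphism is a formal loop. Thus $P\to T$ factors through a continuous homomorphism $B_I\to T$. This holds for every $a$, and $P$ has dense image in $B_I$. So the action of $P$ extends uniquely to a discrete action of $B_I$.

The expansion $f(t)a$ commutes with restriction to diagonals by construction. Compatibility with factorization can be checked generically. ∎

**(3.1.3) Proposition.** *(a) If $\mathcal A$ is a CDO, then $(\mathcal A_I)$ is a factorizing delta module.*

*(b) The factorization algebra of a factorizing delta module is a CDO.*

*Proof:* (a) Let first $|I|=1$. We have $\mathfrak mG_p\subset G_{p-1}$, so $G_p\subset F_p$. The module $\mathfrak m/\mathfrak m^2$ acts on $\operatorname{gr}^G\mathcal A_1=S_RN_1$ by the standard derivations. Hence $\mathfrak m^pv\neq0$ for $v\in G_p\setminus G_{p-1}$. It follows that $G=F$ and that the symbol maps are bijective.

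Now use induction on $|I|$. Let $e\in\mathcal A_I$ be the image of $1\in A_I$. Generically, $\mathcal A_I$ is a delta module with $F_0$ generated by $e$. In particular $\mathfrak me=0$. By induction, the restriction of $\mathcal A_I$ to each diagonal $\delta_{ij}=0$ is also such a module, and it remains so after localization. Starting from the generic locus, add the diagonals one at a time and apply (1.2.3)(a).

(b) By (2.3.2)(c), for $p\ge0$ the module $F_pM_1$ consists of the $a$ such that $f_{(m)}a\in F_{p-1}M_1$ for all $f\in R$ and $m\ge0$. By induction on $p$, it is stable under $\partial$. For $m\ge0$ we have the commutator formula
$$f_{(m)}(a_{(n)}b)=a_{(n)}f_{(m)}b+\sum_{j=0}^m\binom mj\,(f_{(j)}a)_{(m+n-j)}b .$$
For $a\in F_p$ and $b\in F_{p'}$, induction on $p+p'$ shows that $a_{(n)}b$ lies in $F_{p+p'}$, and in $F_{p+p'-1}$ if $n\ge0$. The case $p=p'=0$ is the commutativity of $R$. So $F$ is a commutative filtration.

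The map $\operatorname{gr}_1\to N_1$ is $\sigma_1$. Since the $f_{(m)}$ act by derivations, the composite
$$S^p(\operatorname{gr}_1)\to\operatorname{gr}_p\xrightarrow{\ \sigma_p\ }S^pN_1$$
is $S^p(\sigma_1)$. The symbol maps are bijective, so the first arrow is bijective too. ∎

### (3.2) The equivalence

Let now $Y$ be any smooth $\mathcal D_C$-scheme. A localization $R\to R[f^{-1}]$ induces open embeddings of loop spaces. The space $L_IY$ is glued from the following *pieces*: for a partition $I=\bigsqcup I_s$ and affine open sets $Y_s$ as in (2.1), take $\prod_sL_{I_s}Y_s$ over the disjointness locus. For the jet scheme of $X$ this is the space $\mathcal L_{C^I}X$ of [KV1].

Definition 2.3.1 applies to $Y$. A CDO on $Y$ is a system of CDO on these affine open sets, with transitive restriction morphisms.

**(3.2.1) Theorem.** *Let $Y$ be a smooth $\mathcal D$-scheme over a smooth curve.*

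*(a) The functor $\Gamma$ is an equivalence from the stack of factorizing objects of the determinantal gerbe of $(L_IY)$ to the stack of CDO on $Y$.*

*(b) Every factorizing object has a unique connection. It also has a unique factorizing identification, over the arc spaces, with the canonical lattice.*

*Proof:* Let first $Y=\operatorname{Spec}R$ be as in (2.1). By (1.3.1) we may replace factorizing objects by factorizing delta modules. Propositions 2.3.2 and 3.1.3(b) give a functor from these to CDO; isomorphisms preserve the $e_I$ by uniqueness. Propositions 3.1.2 and 3.1.3(a) give a functor back; morphisms of CDO commute with the $f_\phi$ and are invertible by (1.2.2)(b).

Neither functor changes the sheaves on $C^I$ or their structure isomorphisms. Starting from a delta module, we recover its $B_I$-action by (2.3.2)(c). Starting from a CDO, we recover the map $A_I\to\mathcal A_I$, because the image of $1$ is $e_I$ by uniqueness and $f_{(-1)}1=f$. So the two functors are mutually inverse. Part (b) is (2.3.4) and (2.3.2)(a), combined with the formula for $F_0$ in (1.3.1).

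A morphism of CDO over $R\to R[f^{-1}]$ commutes with the operators of (3.1.2) and preserves the $e_I$. By (1.2.2)(b), it identifies the second delta module with the restriction of the first. So the equivalence commutes with restriction.

It remains to see that factorizing objects glue over an open cover of $Y$. Given objects on the members of the cover, identified on overlaps, take their exterior products on the pieces. Near a given point, factorization identifies any piece containing it with a piece whose partition is the coincidence pattern of that point. This identifies the objects on overlapping pieces, and transitivity of the structure isomorphisms gives the cocycle condition. Structure isomorphisms and morphisms glue in the same way. ∎

### (3.3) Sheaves of vertex algebras

Let $X$ be a smooth variety, $C=\mathbb A^1$, and $Y$ the jet scheme of $X\times C\to C$. Taking the fiber at the origin identifies graded vertex algebras with factorization algebras on $\mathbb A^1$ equivariant under $\mathrm{Aff}=\mathbb G_a\rtimes\mathbb G_m$, see [BD, 0.15]. The equivariant CDO then become the objects of $\mathcal{CDO}_X$.

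Call a factorizing object *homogeneous* if it is equipped with an $\mathrm{Aff}$-equivariant structure. This is the geometric counterpart of the grading, and it is left implicit in [KV4]. It cannot be omitted: for nonconstant $f\in\mathcal O(X)$, the function $\exp\operatorname{Res}(\gamma(f)\,dt)$ is factorizing and horizontal but does not preserve the grading.

For a vector bundle $E$ with transition matrices $g_{ij}$, consider the Čech cocycle
$$ch_2(E)=\Bigl(\tfrac12\operatorname{tr}(g_{ij}^{-1}g_{jk}^{-1}dg_{jk}\,dg_{ij}),\ \tfrac16\operatorname{tr}\,(g_{ij}^{-1}dg_{ij})^3\Bigr)\tag{3.3.1}$$
with values in $\Omega_X^{[2,3\rangle}$. By [GMS, §§5–7], the cocycle comparing the standard CDO of an étale atlas is $2ch_2(\Theta_X)$, computed in the coordinate frames. The class of (3.3.1) maps to the usual Chern character in Hodge and de Rham cohomology, up to a nonzero normalizing constant which we ignore.

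**(3.3.2) Corollary.** *The functor $\Gamma$ is an equivalence from the stack of homogeneous factorizing objects to $\mathcal{CDO}_X$. A global object exists if and only if $ch_2(\Theta_X)=0$ in $\mathbb H^2(X,\Omega_X^{[2,3\rangle})$. In that case the isomorphism classes form a torsor over $\mathbb H^1(X,\Omega_X^{[2,3\rangle})$. For affine or projective $X$, the condition is that $ch_2(\Theta_X)=0$ in $H^4(X,\mathbb C)$.*

*Proof:* For the first assertion we may assume that $X$ is affine. By (1.3.1), an equivariant structure on a factorizing object is the same as one on its delta module. The latter multiplies $e_I$ by an invertible function $h_I$ on $\mathrm{Aff}\times J_I$. Factorization gives $h_{12}=h_1h_2$, and restriction to the diagonal gives $h_1=h_1^2$. So all the $h_I$ equal $1$, and the chiral $R$-algebra is equivariant. Conversely, an equivariant structure on a CDO is compatible with the $B_I$-action, by the formula in (3.1.2).

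The next two assertions now follow from [GMS, Theorems 7.2, 7.5].

Finally, $\Omega_X^{[2,3\rangle}[-2]=\tau_{\le3}\Omega_X^{\ge2}$, so $\mathbb H^2(X,\Omega_X^{[2,3\rangle})$ embeds in $\mathbb H^4(X,\Omega_X^{\ge2})$. This group equals $H^4(X,\mathbb C)$ for affine $X$, and it embeds in $H^4(X,\mathbb C)$ for projective $X$ by Hodge theory. ∎

By (1.3.2), the restriction of this equivalence to the locally trivial objects is the functor of [KV4, Theorem 3.4.2].

### (3.4) Existence of global objects

**(3.4.1) Proposition.** *There is a smooth affine variety which has a CDO, and hence a homogeneous factorizing object, but no locally trivial CDO.*

*Proof:* The form $\operatorname{tr}\,(g^{-1}dg)^3$ is Zariski locally exact on $GL_r$. Indeed, it is translation invariant, and the big cell has the de Rham cohomology of the diagonal torus, on which the form vanishes.

So (3.3.1) takes values in the subcomplex $\Omega^2\to d\Omega^2$, which is a resolution of $\Omega^{2,cl}$. We obtain a class $\widetilde{ch}_2(E)\in H^2(X,\Omega^{2,cl}_X)$ compatible with pullbacks. The class of the gerbe $\mathcal{CDO}^{lt}_X$ is $2\widetilde{ch}_2(\Theta_X)$.

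Put $\mathcal H^2=\Omega^{2,cl}/d\Omega^1$. We use the following facts from [BO], [BV]. On smooth varieties, the functor $H^2(-,\mathcal H^2)$ is homotopy invariant, and it receives a cycle map from $CH^2$ compatible with pullbacks. On a smooth projective variety, this map identifies it with the complexified group of codimension two cycles modulo algebraic equivalence.

On a Grassmannian, $H^2(\mathcal H^2)$ therefore embeds in de Rham cohomology. So for the universal quotient bundle, the image of $\widetilde{ch}_2$ in $H^2(\mathcal H^2)$ is the cycle class of $ch_2$. By pullback, the same holds for every vector bundle on a smooth affine variety.

By Griffiths [G], there is a smooth projective threefold $X_0$ with a homologically trivial cycle $\zeta$ of codimension two, no nonzero multiple of which is algebraically trivial. Let $X_1\to X_0$ be a torsor under a vector bundle with affine total space [J]. Choose a vector bundle $E$ on $X_1$ whose class in $K_0$, up to trivial bundles, is the pullback of $[\mathcal O_\zeta]$ minus $[\Theta_{X_1}]$.

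Let $X$ be the total space of $E$. It is affine, and $ch_2(\Theta_X)$ is the pullback of $\zeta$. This class vanishes in $H^4(X,\mathbb C)$, so $X$ has a CDO by (3.3.2). It does not vanish in $H^2(X,\mathcal H^2)=H^2(X_0,\mathcal H^2)$, so $\mathcal{CDO}^{lt}_X$ has no global object. ∎

**(3.4.2) Proposition.** *For a smooth projective variety $X$ the following are equivalent:*

*(i) the gerbe $\mathcal{D}et_{\mathcal LX}$ has a global object;*

*(ii) $X$ has a CDO;*

*(iii) $ch_2(\Theta_X)=0$ in $H^4(X,\mathbb C)$.*

*Proof:* By (3.3.2), (iii) implies (ii) and (ii) implies (i). Assume (i), so that there is a delta module $M$ on $\mathcal LX$.

The arc space is a limit of affine bundles over $X$, so the line bundle $F_0M$ comes from $X$. It extends to $\mathcal LX$. Indeed, for an invertible function $f$ and a formal loop $\gamma$ over $T$, there is a unique factorization $\gamma(f)=u_-u_0u_+$ with
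$$u_-\in1+t^{-1}\operatorname{Nil}(T)[t^{-1}],\qquad u_0\in T^\times,\qquad u_+\in1+tT[[t]],$$
and the homomorphism $f\mapsto u_0$ can be applied to transition functions. After twisting $M$, we may thus assume that $F_0M$ is trivial.

Delta modules on the $\mathcal LU$, $U\subset X$, with trivialized $F_0$ form a gerbe on $X$ with lien $1+\mathfrak m$. We have just shown that it is neutral. By (3.1.3)(a), it receives a morphism from $\mathcal{CDO}_X^{lt}$.

The weight one part of the normal bundle $N$ is $\Theta_X$, and the weight one part of the functions on arcs is $\Omega^1_X$. Pairing $u-1\in\mathfrak m/\mathfrak m^2$ with vector fields and taking the component of weight one gives a homomorphism
$$1+\mathfrak m\to\Omega^1_X\otimes\Omega^1_X .$$
By [GMS], the automorphism of a CDO attached to a closed 2-form $\omega$ adds $\iota_\xi\omega$ to an element of weight one with symbol $\xi$. So the composite $\Omega^{2,cl}_X\to1+\mathfrak m\to\Omega^1_X\otimes\Omega^1_X$ is the natural inclusion, up to sign.

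Hence $ch_2(\Theta_X)$ vanishes in $H^2(X,\Omega_X^1\otimes\Omega_X^1)$, and therefore in its direct summand $H^2(X,\Omega^2_X)$. Since this class has Hodge type $(2,2)$, (iii) follows. ∎

Projectivity cannot be dropped here. For affine $X$, condition (i) always holds by (1.2.2) and (1.3.1), while (ii) is still equivalent to (iii).
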